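# Special quasirandom structures beyond the central limit rate in the Thomas–Fermi–von Weizsäcker model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Kniely analysed the selection of a periodic cell of side $L$ by a fixed set of statistics. They showed that it reduces the variance of the Thomas–Fermi–von Weizsäcker (TFW) energy by the fraction that these statistics explain. Under the same hypotheses, we remove the condition number from their error bounds, replace the factor $\delta^{-N}$ by $\delta^{-1}$, and allow the number $N$ of statistics to grow like a power of $L$. We then prove that the cluster expansion of the TFW energy of an i.i.d. alloy converges exponentially, at any contrast between the species. It follows that selection by cluster correlations has root mean square error $O(L^{-3/2-\alpha})$ with $\alpha>0$. The exponent $3/2+\alpha$ approaches $3$ as the contrast tends to zero. Cells that beat the rate $L^{-3/2}$ can be generated in polynomial time.

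## 1. Setting and previous results

For a nuclear charge distribution $m$ on $\mathbb R^3$, the TFW equations are
$$-\Delta u+\tfrac53u^{7/3}-\phi u=0,\qquad -\Delta\phi=4\pi(m-u^2),\qquad u\ge0. \tag{1}$$
Fix an invertible matrix $F$. As in [FK], $m$ is random and satisfies the following conditions, with deterministic constants.

* **(A1)** We have $m=m_c+\sum_yc_y\delta_y$, where $m_c\ge0$ is bounded in $L^2_{\rm uloc}$ and the point charges are positive, bounded and uniformly separated. The averages of $m$ over balls of radius at least $1/\omega_0$ are at least $\omega_0>0$.
* **(A2)** The law of $m$ is invariant under $F\mathbb Z^3$.
* **(A3)** The restrictions of $m$ to two sets are independent whenever their distance exceeds a fixed range.

For an integer $L\ge2$, let $\tilde m$ be a *periodization* of $m$. This is an $LF\mathbb Z^3$-periodic random distribution that satisfies (A1), (A2), and (A3) on the torus, and has the law of $m$ on every translate of $F[0,L/2]^3$. Throughout, $n=L^3$.

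The energy in a set $U$ is
$$E_U[m]=\int_U\Big(|\nabla u|^2+u^{10/3}+\tfrac12(m_c-u^2)\phi\Big)+c_*\sum_{y\in U}c_y\,\phi^{\rm reg}(y),$$
where $\phi^{\rm reg}(y)=\lim_{x\to y}(\phi(x)-c_y/|x-y|)$. The weight $c_*$ is $1$ in [FK] and $1/2$ in the usual convention. Its value plays no role. Let $E_L$ be the energy per volume of one period of $\tilde m$, and let $E_\infty$ be the thermodynamic limit of the energy per volume of $m$.

A statistic is *$(K,B)$-multilevel*, with $K,B\ge1$, if it has the form
$$L^{-3}\sum_{0\le k\le1+\log_2L}\ \sum_{y\in2^k\mathbb Z^3\cap[0,L)^3}X^k_y, \tag{2}$$
where $|X_y^k|\le B$ and $X_y^k$ depends only on $\tilde m$ in $F(y+K\log_2L\,[-2^k,2^k]^3)$. It is *local* if only $k=0$ occurs. Concentrations and cluster correlations are local.

Let $\mathcal F=(\mathcal F_1,\dots,\mathcal F_N)$ consist of multilevel statistics with $\operatorname{Var}\mathcal F\ge L^{-3}\mathrm{Id}$. The selection method of Le Bris, Legoll and Minvielle [LLM] is modelled on the special quasirandom structures of [ZWFB]. It conditions on the event
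$$G=\{|\mathcal F-\mathbb E\mathcal F|\le\delta L^{-3/2}\}.$$
Let $E_L^{\rm sel}$ have the law of $E_L$ given $G$. Let $\rho^2$ be the fraction of $\operatorname{Var}E_L$ explained by linear regression on $\mathcal F$.

**The best previous result.** To my knowledge this is [FK, Theorem 3], which builds on Fischer [F]. It assumes that $N$ and $K$ are fixed, $B\le C(\log L)^C$, $\operatorname{Var}\mathcal F\le CL^{-3}\mathrm{Id}$, and $CL^{-3/2}(\log L)^C\le\delta^N\le1$. It gives $\mathbb P(G)\ge c\delta^N$ and
$$\begin{aligned}|\mathbb EE^{\rm sel}_L-E_\infty|&\le C\kappa^{3/2}\delta^{-N}L^{-3}(\log L)^C,\\ \operatorname{Var}E_L^{\rm sel}&\le(1-\rho^2+\delta^2\rho^2)\operatorname{Var}E_L+C\kappa^{3/2}\delta^{-N}L^{-9/2}(\log L)^C.\end{aligned} \tag{3}$$
Here $\kappa$ is the condition number of $\operatorname{Var}(E_L,\mathcal F)$. It blows up as $\rho^2\to1$, which is when selection works best. For linear elliptic equations, [F] also has bounds without $\kappa$, but with worse powers of $L$.

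The factor $\delta^{-N}$ comes from dividing a normal approximation error by $\mathbb P(G)$. The same step limits the analogous theory of rerandomization [WL], which reaches optimal precision with $o(\log n)$ covariates.

**Results used from [FK].** We use two facts, numbered as in the arXiv version. The second rests on the locality theory of Nazar and Ortner [NO], extended to point charges in [FK].

* **(F1)** (Proposition 14 and Theorem 16.) Under (A1), the system (1) has a unique solution in $H^1_{\rm uloc}\times L^2_{\rm uloc}$. It satisfies $u\ge c>0$ and $\|u\|_{H^2_{\rm uloc}}+\|\phi\|_{L^2_{\rm uloc}}\le C$, with constants depending only on those in (A1).
* **(F2)** (Proof of Theorem 3.) We have $|\mathbb EE_L-E_\infty|\le Ce^{-cL}$. Moreover, $E_L$ differs by at most $CL^{-3}$ from a local statistic with $K,B\le C$.

## 2. New results

### General random lattices

Consider a Gaussian vector with the mean and covariance of $(E_L,\mathcal F)$. For this vector, let $\Pi_\delta$ be the probability of the selection event and $V_\delta$ the conditional variance of the first component. By (9) below,
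$$(1-\rho^2)\operatorname{Var}E_L\le V_\delta\le\Big(1-\rho^2+\frac{2\delta^2\rho^2}{N+2}\Big)\operatorname{Var}E_L. \tag{4}$$

**Theorem 1.** *There are an absolute constant $a_0$ and a constant $C_0$, depending only on $F$ and the constants in (A1)–(A3), such that the following holds. Put $\Lambda=(C_0NKB\log L)^{a_0}$ and suppose that $2\Lambda L^{-3/2}\le\delta\le1$. Then*

* *(a)* $\ |\mathbb EE_L^{\rm sel}-E_\infty|\le\Lambda\delta^{-1}L^{-3}$,
* *(b)* $\ |\operatorname{Var}E_L^{\rm sel}-V_\delta|\le\Lambda\delta^{-1}L^{-9/2}$,
* *(c)* $\ |\mathbb P(G)/\Pi_\delta-1|\le\Lambda\delta^{-1}L^{-3/2}$.

*If the statistics are local, then with $\sigma^2=L^3(1-\rho^2)\operatorname{Var}E_L$,*

* *(d)* $\ |\mathbb EE_L^{\rm sel}-E_\infty|+\big|\sqrt{\operatorname{Var}E_L^{\rm sel}}-\sqrt{V_\delta}\big|\le\Lambda(1+\sigma/\delta)L^{-3}$.

This contains (3). The condition number is gone, $\delta^{-N}$ has become $\delta^{-1}$, the variance estimate is two-sided, and $N$ may be a small power of $L$.

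For fixed $N$, the smallest admissible $\delta$ drops from $L^{-3/(2N)}$ to $L^{-3/2}$, up to logarithms. This range is optimal up to logarithms, since for integer counts $G$ can be empty when $\delta<\frac12L^{-3/2}$.

### Substitutional alloys

Now let $m=\sum_{x\in\mathbb Z^3}Z_x\delta_{Fx}$, where the charges $Z_x$ are i.i.d. with law $\mu$. Suppose that $\mu$ is supported on $q\ge2$ points of an interval $[z_-,z_+]\subset(0,\infty)$. Let $p_*$ be the smallest of the $q$ probabilities. Let $\eta$, the *contrast*, be the diameter of the support. We periodize by taking i.i.d. charges on $\mathbb T=(\mathbb Z/L\mathbb Z)^3$, and write $H(Z)=L^3E_L$.

Fix a real orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_{q-1}$ of $L^2(\mu)$. For $\mathbf a:\mathbb T\to\{0,\dots,q-1\}$ put $\chi_{\mathbf a}=\prod_x\chi_{\mathbf a_x}(Z_x)$. Let $H_A$ be the orthogonal projection of $H$ onto the span of the $\chi_{\mathbf a}$ with $\operatorname{supp}\mathbf a=A$. Then $H=\sum_AH_A$ is the alloy cluster expansion [SDG], or equivalently the Hoeffding decomposition [BC].

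Let $\tau(A)$ be the least number of edges of a connected nearest-neighbour subgraph of $\mathbb T$ containing $A$.

**Theorem 2.** *There are $C_1\ge e$ and $\gamma\in(0,1]$, depending only on $F$ and $z_\pm$, such that with $\vartheta=1-e^{-C_1\eta}$, for all integers $k\ge0$ and all $\ell\ge0$,*
$$\sum_{|A|>k}\|H_A\|_2^2\le C_1n\,\vartheta^{2k+2},\qquad\sum_{|A|\le k,\ \tau(A)>\ell}\|H_A\|_2^2\le n\,C_1^{2k}e^{-2\gamma\ell}.$$

No smallness of $\eta$ is assumed. Exponentially convergent body-order approximations of a different kind are known for tight-binding models [TCO].

Put $\lambda=\gamma^{-1}\log(C_1/\vartheta)\ge1$. For $k\ge1$, let $\mathcal O_k$ be the set of translation orbits of those $\mathbf a\ne0$ whose support $A$ satisfies $|A|\le k$ and $\tau(A)\le\lambda k$. We select by the usual cluster correlations
$$\mathcal F_o=L^{-3}\sum_{\mathbf a\in o}\chi_{\mathbf a},\qquad o\in\mathcal O_k. \tag{5}$$
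They have mean zero, and evaluating them requires no solution of (1). We will show that $|\mathcal O_k|\le N_k:=(C_2\lambda^3/p_*)^k$ for an absolute constant $C_2\ge2$. Define
$$\beta=\frac{\log(1/\vartheta)}{\log(C_2\lambda^3/p_*)}>0,\qquad\text{so that}\quad\vartheta^k=N_k^{-\beta}.$$

**Theorem 3.** *Select by (5), with $2(C_0N_k\log L)^{3a_0}L^{-3/2}\le\delta\le1$. Then*
$$\|E_L^{\rm sel}-E_\infty\|_2\le CL^{-3/2}\big(N_k^{-\beta}+\delta\big).$$
*In particular, let $0<\alpha<\alpha_*:=\frac32\cdot\frac{\beta}{\beta+3a_0}$. Take $\delta=L^{-\alpha}$ and the least $k$ with $N_k\ge L^{\alpha/\beta}$. Then for all large $L$,*
$$\|E_L^{\rm sel}-E_\infty\|_2\le CL^{-3/2-\alpha}.$$
*For fixed $F$, $z_\pm$ and $p_*$, we have $\alpha_*\to3/2$ as $\eta\to0$.*

Here $\mathbb P(G)$ is exponentially small in the number of statistics, so rejection sampling is impractical. A different sampler avoids this, at the price of a smaller exponent.

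**Theorem 4.** *Let $L$ be large and $N_k\le L^{1/18}$. The algorithm of Section 6 uses $O(L^3N_k\log L)$ arithmetic operations and random draws. It outputs a configuration $\hat Z$ with*
$$\|E_L(\hat Z)-E_\infty\|_2\le CL^{-3/2}\big(N_k^{-\beta}+N_k^3(\log L)^8L^{-1/6}\big).$$
*For $0<\alpha<\beta/(6\beta+18)$, the choice of $k$ in Theorem 3 makes this $O(L^{-3/2-\alpha})$.*

In Theorems 3 and 4, $C$ depends only on $F$, $z_\pm$ and $\mu$. The results are asymptotic, and I do not claim that the exponents are optimal.

## 3. Conditioning on a small ball

We replace normal approximation by a smoothed local limit theorem. Its errors are proportional to $\mathbb P(G)$, however small that probability is. For Gaussian approximation on dependency graphs in fixed dimension, see [MN].

Give $\mathbb R^3/L\mathbb Z^3$ the sup distance, and let $Q\ge\max(N,\log L,2)$ be an integer. An index $i=(k,y)$, with $k,y$ as in (2), has *level* $k$. Its *box* is the closed ball with centre $y$ and radius $Q2^k$.

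Let $(X_i,S_i)\in\mathbb R\times\mathbb R^N$ be centred random vectors of length at most $Q$. Assume that two subfamilies are independent whenever the unions of their boxes are disjoint. Put $X=\sum X_i$ and $S=\sum S_i$, and assume that $\Sigma:=\operatorname{Var}S\ge n\,\mathrm{Id}$. Define
$$b=\Sigma^{-1}\operatorname{Cov}(S,X),\qquad Y=X-b\cdot S,\qquad v=\operatorname{Var}Y,\qquad G=\{|S|\le h\}.$$
Let $\Pi$ and $V$ be the values of $\mathbb P(G)$ and $\operatorname{Var}(X\mid G)$ for a centred Gaussian vector with the covariance of $(X,S)$.

**Proposition 5.** *There is an absolute constant $a_1$ such that, for $2Q^{a_1}\le h\le\sqrt n$,*
$$|\mathbb E[X\mid G]|\le\frac{Q^{a_1}\sqrt n}h,\qquad|\operatorname{Var}(X\mid G)-V|\le\frac{Q^{a_1}n}h,\qquad\Big|\frac{\mathbb P(G)}\Pi-1\Big|\le\frac{Q^{a_1}}h.$$
*In the local case, where only level $0$ occurs,*
$$|\mathbb E[X\mid G]|+\big|\sqrt{\operatorname{Var}(X\mid G)}-\sqrt V\big|\le Q^{a_1}(1+\sqrt v/h).$$

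We need a standard polymer estimate (compare [KP]). A *dependency graph* is a graph such that disjoint vertex sets with no edge between them carry independent families.

**Lemma 6.** *There is an absolute $\varepsilon_0>0$ with the following property. Let $f_1,\dots,f_M$ be bounded complex random variables with a dependency graph of degree at most $26$, and with $\|f_j\|_{27}\le\varepsilon_0$. Put $\mathcal Z_J=\mathbb E\prod_{j\in J}(1+f_j)$. Then $\mathcal Z_J\neq0$, and $|\mathcal Z_J/\mathcal Z_{J\setminus j}-1|\le1/2$ for $j\in J$.*

*Proof.* Use induction on $|J|$. Expanding the product gives
$$\mathcal Z_J-\mathcal Z_{J\setminus j}=\sum_\Gamma\mathbb E\Big[\prod_{i\in\Gamma}f_i\Big]\mathcal Z_{J\setminus\bar\Gamma}.$$
Here $\Gamma$ runs over the connected subsets of $J$ containing $j$, and $\bar\Gamma$ is $\Gamma$ together with its neighbours. A proper $27$-colouring and Hölder's inequality bound the expectation by $\varepsilon_0^{|\Gamma|}$. By induction, $|\mathcal Z_{J\setminus\bar\Gamma}|\le2^{27|\Gamma|}|\mathcal Z_{J\setminus j}|$. There are at most $26^{2s}$ sets $\Gamma$ of size $s$. The resulting geometric series is at most $1/2$ for small $\varepsilon_0$. ∎

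Adding the principal logarithms of $M$ successive ratios defines $\log\mathcal Z_{\{1,\dots,M\}}$. It has modulus at most $M$ and inherits holomorphic dependence on parameters.

### Proof of Proposition 5

**Conventions.** Put $D=Q^a$, where $a$ is a large absolute integer. In $Q^C$ the exponent is absolute and independent of $a$. The letter $P$ denotes a power of $Q$ whose exponent may depend on $a$. Both may change from line to line. We choose $a_1$ last, so we may assume that $h$ and $L$ exceed every $P$ that occurs. Put $\Theta=1$ in the local case and $\Theta=\sqrt n$ otherwise.

**Step 0: moments.** A box meets at most $Q^C$ boxes of its own or a higher level. So each level splits into $Q^C$ classes of pairwise disjoint boxes. As in [J], apply Hoeffding's inequality to each class and each coordinate. If a set $J$ contains $m_k$ indices of level $k$, this gives
$$\Big\|\sum_{i\in J}(X_i,S_i)\Big\|_p\le Q^C\sqrt p\,\sum_k\sqrt{m_k}\qquad(p\ge2). \tag{6}$$
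Level $k$ has at most $Cn8^{-k}$ indices. Hence $\|(X,S)\|_2\le Q^C\sqrt n$. Since $n|b|^2\le b\cdot\Sigma b\le\operatorname{Var}X$, we get $|b|\le Q^C$. Thus (6) also holds with $Y_i=X_i-b\cdot S_i$ in place of $X_i$.

Call an index *low* if $2^k\le L/D$, and let $X',Y',S'$ be the sums over low indices. At most $CD^3$ indices are not low. Therefore
$$|X-X'|+|Y-Y'|+|S-S'|\le P,\qquad\operatorname{Var}(Y',S')=\operatorname{diag}(v,\Sigma)+O(P\sqrt n). \tag{7}$$
In the local case the primed and unprimed sums coincide.

Let $g$ be the centred Gaussian density with covariance $\Sigma$, and let $\mathcal B=\{s\in\mathbb R^N:|s|\le h\}$. We have $g(0)\ge(Q^Cn)^{-N/2}\ge e^{-Q^C}$ and $|\mathcal B|\ge1$. Also $e^{-1/2}g(0)\le g\le g(0)$ on $\mathcal B$. So for large $a$,
$$e^{-D}\le n^{-10}g(0),\qquad\tfrac12g(0)|\mathcal B|\le\Pi\le g(0)|\mathcal B|. \tag{8}$$
For the Gaussian vector, $Y$ and $S$ are independent. The uniform law on $\mathcal B$ has covariance $h^2\mathrm{Id}/(N+2)$. Comparing with it gives
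$$\frac{|b|^2h^2}{2(N+2)}\le V-v\le\frac{2|b|^2h^2}{N+2}. \tag{9}$$
This implies (4), and in particular $V\le\operatorname{Var}X$.

For $j=0,1,2$ put $\varphi_j(t)=\mathbb E[(Y')^je^{it\cdot S'}]$, and let $t_0=Dn^{-1/2}$.

**Step 1: the frequencies $|t|\le t_0$.** Fix a low level $k$. Let $\Xi_k$ and $\Xi_{<k}$ be the sums of $(Y_i,S_i)$ over level $k$ and over the lower levels. Divide the torus into congruent cubes of side between $4Q2^k$ and $8Q2^k$. There are at most $n8^{-k}$ of them. Assign each index of level at most $k$ to the cube containing its centre. Adjacency of cubes is then a dependency graph of degree at most $26$.

By (6), the contributions of one cube to $\Xi_{<k}$ and to $\Xi_k$ have $L^p$ norms at most $Q^C8^{k/2}\sqrt p$ and $Q^C\sqrt p$. For any $U$ we have $\|e^U-1\|_{27}\le\sum_{s\ge1}\|U\|_{27s}^s/s!$. So for some $r_0=Q^{-C}$, Lemma 6 shows that
$$\Psi_k(z,z')=\log\mathbb E\,e^{z\cdot\Xi_{<k}+z'\cdot\Xi_k}$$
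is holomorphic and bounded by $n8^{-k}$ for $z,z'\in\mathbb C^{1+N}$ with $|z|<r_08^{-k/2}$ and $|z'|<r_0$.

Put $\Phi_k(z)=\Psi_k(z,z)-\Psi_k(z,0)$. The Schwarz lemma in $z'$ gives $|\Phi_k(z)|\le2n8^{-3k/2}$ for $|z|<r_08^{-k/2}$. On the ball of half that radius, Cauchy's estimates along complex lines bound the Taylor remainder of $\Phi_k$ after degree two by $4nr_0^{-3}|z|^3$. This bound does not depend on $k$.

For low $k$ we have $r_08^{-k/2}\ge r_0D^{3/2}n^{-1/2}\ge8t_0$. Summing over the low levels, we find that for $|z|\le3t_0$,
$$\Phi(z):=\log\mathbb E\,e^{z\cdot(Y',S')}=\tfrac12z\cdot\operatorname{Var}(Y',S')z+O(Q^Cn|z|^3).$$
Let $\partial_0$ be the derivative in the variable dual to $Y'$. By (7) and Cauchy's estimates, at $z=(0,it)$ with $|t|\le t_0$,
$$\Phi=-\tfrac12t\cdot\Sigma t+O(Pn^{-1/2}),\qquad\partial_0\Phi=O(P),\qquad\partial_0^2\Phi=v+O(P\sqrt n).$$
In the local case $|\Phi|\le n$ on the whole ball $|z|<r_0$. Its third and fourth derivatives near $0$ are then $O(Pn)$. Hence $\partial_0^2\Phi=v+i\mathbf c\cdot t+O(P)$ for a fixed vector $\mathbf c$ with $|\mathbf c|\le Pn$. In the general case put $\mathbf c=0$.

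Since $\varphi_1=(\partial_0\Phi)\varphi_0$ and $\varphi_2=(\partial_0^2\Phi+(\partial_0\Phi)^2)\varphi_0$, for $|t|\le t_0$ we obtain
$$\begin{aligned}\varphi_0&=(1+O(Pn^{-1/2}))\,e^{-t\cdot\Sigma t/2},\\ \varphi_1&=O(P)\,e^{-t\cdot\Sigma t/2},\\ \varphi_2-v\varphi_0&=(i\mathbf c\cdot t+O(P\Theta))\,e^{-t\cdot\Sigma t/2}.\end{aligned} \tag{10}$$

**Step 2: the frequencies $t_0\le|t|\le1/D$.** We claim that in this range
$$|\varphi_j(t)|\le e^{-D}\qquad(j=0,1,2). \tag{11}$$
Let $\theta$ be a negative power of $Q$, chosen below independently of $a$. Put $R=(\theta/|t|)^{2/3}$, so that
$$(\theta D)^{2/3}\le R\le R_*:=LD^{-2/3}.$$
Call an index *small* if $2^k\le\sqrt R$. Small indices are low, because $L\ge D^2$.

Let $\mathcal Q_x$ be the cube with centre $x$ and side $R$. Let $U_x$ be the sum of $t\cdot S_i$ over the small indices whose box lies in $\mathcal Q_x$. Let $W_x$ be the sum over all other low indices whose box meets $\mathcal Q_x$.

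Level $k$ contributes at most $CR^38^{-k}$ terms to $U_x$. It contributes at most $Q^CR^2$ terms to $W_x$: a small box must meet $\partial\mathcal Q_x$, and any other level has at most $Q^CR^{3/2}$ boxes meeting $\mathcal Q_x$. By (6),
$$\|U_x\|_3\le Q^C\theta,\qquad\|W_x\|_2\le Q^C\theta R^{-1/2}. \tag{12}$$

Let $S''$ be the sum of $S_i$ over all small indices. By (6), $\|S-S''\|_2\le Q^C\sqrt nR^{-3/4}$. Only pairs with intersecting boxes contribute to $\operatorname{Var}(t\cdot S'')$, and there are at most $Q^Cn$ such pairs. For each of them, the set of $x$ such that $\mathcal Q_x$ contains both boxes has volume $R^3(1+O(QR^{-1/2}))$. Since $\Sigma\ge n\,\mathrm{Id}$, for large $a$ we get
$$\frac1n\int\mathbb EU_x^2\,dx\ge\theta^2(1-Q^CR^{-1/2})\ge\frac{\theta^2}2.$$
Call $x$ *good* if $\mathbb EU_x^2\ge\theta^2/4$. By (12), the good points have volume at least $Q^{-C}n$. For good $x$, Taylor's formula gives
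$$|\mathbb Ee^{iU_x}|+\mathbb E|W_x|\le1-\frac{\theta^2}8+Q^C\theta^3+Q^C\theta R^{-1/2}\le1-\frac{\theta^2}{16}. \tag{13}$$
For the last inequality we choose $\theta$ first and then $a$.

Take a maximal $20R_*$-separated set of good points. It has at least $Q^{-C}D^2$ elements. Low boxes have radius at most $QL/D\le R_*$. So low boxes that meet different chosen cubes are disjoint.

Expand $(Y')^j$ into at most $Cn^2$ monomials $\mathfrak m$, each bounded by $Q^C$. For a given monomial, discard the at most two chosen cubes that its boxes meet, and let $I$ be the set of remaining centres. Write
$$t\cdot S'=T+\sum_{x\in I}(U_x+W_x),$$
where no box occurring in $T$ meets a remaining cube. Then
$$\mathfrak m\,e^{it\cdot S'}=\sum_{J\subset I}\mathfrak m\,e^{iT}\prod_{x\in J}e^{iU_x}(e^{iW_x}-1)\prod_{x\in I\setminus J}e^{iU_x}.$$
In the term indexed by $J$, each $U_x$ with $x\notin J$ is independent of all the other factors together. The $W_x$ are also mutually independent. Hence
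$$|\mathbb E[\mathfrak m\,e^{it\cdot S'}]|\le Q^C\prod_{x\in I}\big(|\mathbb Ee^{iU_x}|+\mathbb E|W_x|\big)\le Q^C\exp(-Q^{-C}D^2).$$
Since $n\le e^{3Q}$, summing over the monomials proves (11) for large $a$.

**Step 3: a smoothed local limit theorem.** Let $\zeta_1,\dots,\zeta_N$ be i.i.d., independent of everything else, with density proportional to $(\sin s/s)^{2D}$. Put $\zeta=2D^2\sqrt N(\zeta_1,\dots,\zeta_N)$. Its characteristic function $\omega$ is even and supported in $|t|\le1/D$.

The integral of $(\sin s/s)^{2D}$ is at least $cD^{-1/2}$, and the integrand is at most $|s|^{-2D}$. It follows that $\mathbb P(\max_i|\zeta_i|>e)\le e^{-D}$ and $\mathbb E|\zeta|^2\le P$. In particular $|\omega(t)-1|\le P|t|^2$.

Put $\tilde S=S'+\zeta$. The signed measure $\mathbb E[(Y')^j;\tilde S\in ds]$ has density
$$\varrho_j(s)=(2\pi)^{-N}\int e^{-it\cdot s}\omega(t)\varphi_j(t)\,dt.$$
We have $(2\pi)^{-N}\int e^{-t\cdot\Sigma t/2}dt=g(0)$, and the region $|t|>t_0$ contributes at most $2^{N/2}e^{-D^2/4}g(0)$ to this integral. So (8), (10) and (11) give, uniformly in $s$,
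$$\begin{aligned}\varrho_0&=g+O(Pn^{-1/2})g(0),\\ \varrho_1&=O(P)g(0),\\ \varrho_2&=v\varrho_0+(\text{an odd function})+O(P\Theta)g(0).\end{aligned} \tag{14}$$
The odd function comes from the term $i\mathbf c\cdot t$ in (10).

**Step 4: removing the smoothing.** By (9), $|b|h\le P\sqrt V$. For every symmetric Borel set $\mathcal U\subset\mathbb R^N$, (14) therefore gives
$$\mathbb E\big[(|Y'|+|b|h)^j;\ \tilde S\in\mathcal U\big]\le P(V+\Theta)^{j/2}g(0)|\mathcal U|. \tag{15}$$
This is immediate for $j=0,2$, and follows for $j=1$ by Cauchy–Schwarz.

Outside an event of probability at most $e^{-D}$, both $|\zeta|$ and $|S-\tilde S|$ are bounded by some $w\le P$. There, the events $G$ and $\{\tilde S\in\mathcal B\}$ can differ only when $\tilde S$ lies in the shell $||s|-h|\le w$. This shell has volume at most $(P/h)|\mathcal B|$. Also $X'=Y'+b\cdot\tilde S-b\cdot\zeta$, and $|b\cdot\zeta|\le(w/h)|b|h$.

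Apply (15) to the shell and to $\mathcal B$. This gives
$$\mathbb E[(X')^j;G]=\mathbb E[(Y'+b\cdot\tilde S)^j;\ \tilde S\in\mathcal B]+O(P/h)(V+\Theta)^{j/2}\,\Pi.$$
The exceptional event contributes at most $Pn^2e^{-D}$, which is absorbed by (8).

By (14) and the symmetry of $\mathcal B$, for $j=0,1,2$ the first term on the right equals $\Pi$ times, respectively,
$$1+O(Pn^{-1/2}),\qquad O(P),\qquad V+O(P)\big(\Theta+\sqrt V+Vn^{-1/2}\big).$$
Since $h\le\sqrt n$, we conclude that $\mathbb P(G)=\Pi(1+O(P/h))$ and
$$|\mathbb E[X'\mid G]|\le P\Big(1+\frac{\sqrt{V+\Theta}}h\Big),\qquad|\operatorname{Var}(X'\mid G)-V|\le P\Big(\Theta+\sqrt V+\frac Vh\Big). \tag{16}$$

In the general case $V\le Pn$. Replacing $X'$ by $X$ changes the conditional mean by $O(P)$ and the conditional variance by $O(P\sqrt n)$. This gives the first three claims.

In the local case $X'=X$ and $\Theta=1$, and $\sqrt V\le\sqrt v+Ph$ by (9). The last claim follows from (16), using $|\sqrt x-\sqrt V|\le|x-V|/\sqrt V$ if $V\ge1$, and $|\sqrt x-\sqrt V|\le|x-V|^{1/2}$ otherwise. ∎

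**Remark (sharpness).** The bias bound $\sqrt n/h$ in Proposition 5 is optimal up to the power of $Q$. Let $n$ and $h$ be even, with $2\le h\le\sqrt n$. Let $X$ and $T$ be independent sums of $n$ random signs, and put $S=T+2\operatorname{sgn}(T)1_{X>0}$. The added term is a single top-level summand. Then
$$\mathbb E[X;G]=-\mathbb E[X_+]\,\mathbb P(|T|=h),$$
so $|\mathbb E[X\mid G]|\ge c\sqrt n/h$. This example concerns the abstract proposition, not the TFW energy.

### Proof of Theorem 1

Work in the coordinates $F^{-1}x$. Put $S=n(\mathcal F-\mathbb E\mathcal F)$ and $h=\delta\sqrt n$. By (F2), $n(E_L-\mathbb EE_L)=X+O(1)$, where $X$ is a sum of centred level-$0$ terms. Take $Q=\lceil C_0NKB\log L\rceil$, with $C_0$ so large that each box contains the region on which its summand depends, enlarged by the range in (A3). Then Proposition 5 applies.

For fixed $S$ and $G$, the quantities $|\mathbb E[X\mid G]|$, $\sqrt{\operatorname{Var}(X\mid G)}$, $\sqrt v$ and $\sqrt V$ are seminorms in $X$, each bounded by $\|X\|_\infty$. So the $O(1)$ remainder changes each of them by $O(1)$, and changes the variances by $O(P\sqrt n)$. Rescale, use $|\mathbb EE_L-E_\infty|\le CL^{-3}$, and take $a_0$ large. ∎

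## 4. The cluster expansion

In this section, constants depend only on $F$ and $z_\pm$. We regard $H$ as a function on $[z_-,z_+]^{\mathbb T}$. Let $\Omega=\mathbb R^3/LF\mathbb Z^3$ and $\square_y=F(y+[-\frac12,\frac12)^3)$, and let $d$ be the graph distance on $\mathbb T$.

Write $\tau_y(A)=\tau(A\cup\{y\})$. Joining connected graphs shows that
$$\tau_y(A\cup A')\le\tau_y(A)+\tau_y(A'),\qquad\tau_x(A)\le\tau_y(A)+d(x,y). \tag{17}$$
Walking around a minimal tree from $x_0=y$ orders $A$ as $x_1,\dots,x_j$ with $\sum_id(x_{i-1},x_i)\le2\tau_y(A)$. Hence for $0<s\le1$,
$$\sum_{|A|=j}e^{-s\tau_y(A)}\le\Big(\sum_xe^{-s\,d(0,x)/2}\Big)^j\le(Cs^{-3})^j, \tag{18}$$
with an absolute constant $C$.

Fix $Z\in[z_-,z_+]^{\mathbb T}$, and let $(u,\phi)$ be the solution of (1). It is periodic by uniqueness. The linearization of (1) is
$$\mathcal L(w,\psi)=\Big(\mathcal Aw-u\psi,\ \ uw-\frac1{8\pi}\Delta\psi\Big),\qquad\mathcal A=-\Delta+\frac{35}9u^{4/3}-\phi.$$
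The next lemma uses the same positivity as the locality theory of [NO].

**Lemma 7.** *The operator $\mathcal L:H^2(\Omega)^2\to L^2(\Omega)^2$ is invertible. There is $\gamma_0\in(0,1]$ such that*
$$\|\mathcal L^{-1}(1_{\square_y}f)\|_{H^2(\square_x)}\le Ce^{-2\gamma_0d(x,y)}\|f\|_{L^2(\square_y)}.$$

*Proof.* By (F1), $c\le u\le C$. On each cell, $\|w\|_{L^\infty}\le\epsilon\|w\|_{H^2}+C_\epsilon\|w\|_{L^2}$ and $\|w\|_{L^4}\le C\|w\|_{H^1}$. Summing over the cells and using (F1) gives
$$\|\phi w\|_2\le\epsilon\|w\|_{H^2}+C_\epsilon\|w\|_2,\qquad\int|\phi|w^2\le C\|w\|_{H^1}^2.$$
So $\mathcal A$ is self-adjoint with domain $H^2(\Omega)$.

Testing the first equation of (1) with $w^2/u$, for smooth $w$, gives
$$\int|\nabla w|^2+\big(\tfrac53u^{4/3}-\phi\big)w^2=\int u^2|\nabla(w/u)|^2\ge0.$$
Thus $\mathcal A\ge\frac{20}9\inf u^{4/3}\ge c$, and $\mathcal A^{-1}:L^2\to H^2$ is bounded uniformly in $L$ and $Z$.

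Eliminating $w$ from $\mathcal L(w,\psi)=f$ leaves the self-adjoint operator $\mathcal T=-\frac1{8\pi}\Delta+u\mathcal A^{-1}u$ acting on $\psi$. By Cauchy–Schwarz,
$$c\|\psi\|_2^2\le\langle\mathcal A^{-1/2}u\psi,\mathcal A^{1/2}\psi\rangle\le C\langle\psi,u\mathcal A^{-1}u\psi\rangle^{1/2}\|\psi\|_{H^1}.$$
Young's inequality now gives $\mathcal T\ge c$. Since $u\mathcal A^{-1}u$ is bounded on $L^2$, the operator $\mathcal T^{-1}$ is uniformly bounded from $L^2$ to $H^2$. Hence so is $\mathcal L^{-1}$.

For the decay we use the argument of Combes and Thomas [CT]. Let $\xi$ be a mollification of $\operatorname{dist}(\cdot,Fy)$ at scale one. Its first and second derivatives are bounded. So $e^{s\xi}\mathcal Le^{-s\xi}-\mathcal L$ has norm $O(s)$ from $H^2$ to $L^2$. For a fixed small $s>0$, the operator $e^{s\xi}\mathcal L^{-1}e^{-s\xi}$ is therefore uniformly bounded. ∎

We next expand the energy in the charges. We use power series norms weighted by tree length, a device from constructive field theory (see [BFKT]). Write $e_y(Z)$ for the energy in $\square_y$ divided by $|\det F|$, so that $H=\sum_ye_y$. For $\mathbf n\in\mathbb N_0^{\mathbb T}$, write $|\mathbf n|=\sum_x\mathbf n_x$ and $\tau_y(\mathbf n)=\tau_y(\operatorname{supp}\mathbf n)$.

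**Lemma 8.** *There is $r>0$, independent of $L$ and $Z$, such that for real $z$ with $|z|_\infty\le r$,*
$$e_y(Z+z)=\sum_{\mathbf n}e_{y,\mathbf n}z^{\mathbf n},\qquad\sum_{\mathbf n}r^{|\mathbf n|}e^{\gamma_0\tau_y(\mathbf n)}|e_{y,\mathbf n}|\le C.$$

*Proof.* Let $\mathsf v_x$ be $|\cdot-Fx|^{-1}$ multiplied by a translate of a fixed smooth cutoff, equal to $1$ near $Fx$ and supported inside $\square_x$. Then $-\Delta\mathsf v_x=4\pi\delta_{Fx}+\mathsf g_x$, where $\mathsf g_x$ is smooth and supported in $\square_x$. Put $\mathsf v=\sum z_x\mathsf v_x$ and $\mathsf g=\sum z_x\mathsf g_x$.

For small $w$, the pair $(u+w,\phi+\mathsf v+\psi)$ solves (1) with charges $Z+z$ exactly when
$$\mathcal L(w,\psi)=\Big(\mathsf v(u+w)+\psi w-\tfrac53u^{7/3}\sum_{j\ge2}\tbinom{7/3}j(w/u)^j,\ \ -\tfrac12w^2-\tfrac1{8\pi}\mathsf g\Big). \tag{19}$$

We solve (19) in formal power series $U=\sum U_{\mathbf n}z^{\mathbf n}$ with real coefficients in $H^s(\Omega)$. For $s=0,2$ we use the complete norms
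$$[U]_s=\max_y\sum_{\mathbf n}r^{|\mathbf n|}e^{\gamma_0\tau_y(\mathbf n)}\|U_{\mathbf n}\|_{H^s(\square_y)}.$$
The space $H^2(\square_y)$ is an algebra embedded in $L^\infty$. So the first inequality in (17) gives $[UU']_s\le C[U]_s[U']_2$. The second inequality in (17) and Lemma 7 give
$$[\mathcal L^{-1}U]_2\le C\sum_ye^{-\gamma_0d(0,y)}[U]_0\le C[U]_0.$$
Also $[\mathsf v]_0+[\mathsf g]_0\le Cr$, and each fixed real power of $u$ is bounded in $H^2(\square_y)$ by (F1). None of these constants depends on $r$.

Consider the series without constant term in the ball $[(w,\psi)]_2\le C'r$. For small $r$, the right side of (19) has norm $[\cdot]_0$ at most $Cr+C''r^2$ on this ball, and Lipschitz constant at most $C''r$. Only $C''$ depends on $C'$. Choose $C'$ large and then $r<z_-/2$ small. The contraction principle gives a solution of (19) in the ball.

For real $z$ with $|z|_\infty\le r$ the series converge in $H^2(\Omega)$, and $u+w>0$. By the uniqueness in (F1), they give the TFW solution for $Z+z$.

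The new value of $\phi^{\rm reg}(Fy)$ is $\phi^{\rm reg}(Fy)+\psi(Fy)$. Here $|\phi^{\rm reg}(Fy)|\le C$ by (F1) and interior $H^2$ regularity. The term $(u+w)^{10/3}$ is a convergent binomial series in the norm $[\cdot]_2$. Every other term of $e_y(Z+z)$ is a finite sum of bounded multilinear forms in $z_y$, in $w,\psi\in H^2(\square_y)$ and in $\mathsf v\in L^2(\square_y)$. The first inequality in (17) gives the stated bound. ∎

Write $\partial_A=\prod_{x\in A}\partial/\partial Z_x$. Lemma 8 shows that on $[z_-,z_+]^{\mathbb T}$, for $A\ne\emptyset$,
$$|\partial_AH|\le C^{|A|}\sum_ye^{-\gamma_0\tau_y(A)}. \tag{20}$$
For $x\in A$ we have $\tau_y(A)\ge\frac12(\tau(A)+d(x,y))$. Hence also
$$|\partial_AH|\le C^{|A|}e^{-\gamma_0\tau(A)/2}. \tag{21}$$

### Proof of Theorem 2

**Long clusters.** Let $\mathbb E_x$ denote averaging over $Z_x$. Then
$$H_A=\prod_{x\in A}(1-\mathbb E_x)\prod_{x\notin A}\mathbb E_x\,H.$$
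This is an average of iterated differences, so $\|H_A\|_\infty\le\eta^{|A|}\sup|\partial_AH|$. Bound one factor of $\|H_A\|_\infty^2$ by (20) and the other by (21). By (18),
$$\sum_{|A|\le k,\ \tau(A)>\ell}\|H_A\|_\infty^2\le e^{-\gamma_0\ell/2}\sum_y\sum_{j=1}^kC^j\sum_{|A|=j}e^{-\gamma_0\tau_y(A)}\le nC^ke^{-\gamma_0\ell/2}.$$
This is the second claim, with $\gamma=\gamma_0/4$.

**Clusters with many sites.** At large contrast, the factor $C^{|A|}$ in (20) gives no decay in $|A|$. We use analyticity instead.

Let $\mathcal D_s$ be the open $s$-neighbourhood of $[z_-,z_+]$ in $\mathbb C$. The series of Lemma 8 about different real centres agree on the overlaps of their polydiscs. Indeed, a nonempty overlap is convex and contains a real open set. So the series define a holomorphic extension of $H$ to $\mathcal D_{r/2}^{\mathbb T}$. On this set,
$$|\partial_xH|\le\sum_y\sum_{\mathbf n}\mathbf n_x(r/2)^{|\mathbf n|-1}|e_{y,\mathbf n}|\le C\sum_ye^{-\gamma_0d(x,y)}\le C. \tag{22}$$

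Let $\omega_s$ be the harmonic measure of $\mathcal D_{r/4}$ seen from $s\in[z_-,z_+]$, and put $\nu=\int\omega_s\,d\mu(s)$. Harnack's inequality along the segment gives $\omega_s\ge e^{-C_1|s-s'|}\omega_{s'}$ for large $C_1$. For $s\in\operatorname{supp}\mu$ we may therefore write
$$\omega_s=(1-\vartheta)\nu+\vartheta\,\omega_s',$$
where the $\omega'_s$ are probability measures with $\int\omega'_s\,d\mu(s)=\nu$.

Define $\mathcal K:L^2(\nu)\to L^2(\mu)$ by $\mathcal Kf(s)=\int f\,d\omega_s$. It preserves constants and means. By Jensen's inequality for $\omega_s'$, it has norm at most $\vartheta$ on functions of mean zero.

Let $H^\nu$ be the restriction of $H$ to $(\partial\mathcal D_{r/4})^{\mathbb T}$, and let $H^\nu_A$ be its Hoeffding components under $\nu^{\otimes\mathbb T}$. Since $H$ is harmonic in each variable, $H=\mathcal K^{\otimes\mathbb T}H^\nu$ on $(\operatorname{supp}\mu)^{\mathbb T}$. The Hoeffding space of $A$ is the tensor product of the mean-zero spaces at the sites of $A$. Therefore
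$$H_A=\mathcal K^{\otimes\mathbb T}H_A^\nu,\qquad\|H_A\|_2\le\vartheta^{|A|}\|H_A^\nu\|_2.$$
By the Efron–Stein inequality and (22),
$$\sum_{A\ne\emptyset}\vartheta^{-2|A|}\|H_A\|_2^2\le\operatorname{Var}H^\nu\le Cn.$$
This gives the first claim. ∎

## 5. Proof of Theorem 3

Every orbit in $\mathcal O_k$ has a member whose support contains $0$. By (18) with $s=1/\lambda$, and since $q\le1/p_*$,
$$|\mathcal O_k|\le e^k\sum_{j=1}^k(Cq\lambda^3)^j\le(C_2\lambda^3/p_*)^k=N_k.$$

We have $\lambda k\le N_k$, and the hypothesis forces $N_k<L/2$. Each coordinate projection of a support therefore lies in an arc of length less than $L/2$. No nontrivial translation fixes such a set, so every orbit has $n$ elements. Orthonormality gives $\operatorname{Var}\mathcal F=L^{-3}\mathrm{Id}$.

The statistics (5) are local, with $K\le N_k$ and $B\le p_*^{-k/2}\le N_k^{1/2}$. Thus $\Lambda\le(C_0N_k\log L)^{3a_0}$, and Theorem 1(d) applies.

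Since $H$ is translation invariant, its coefficients in the basis $\chi_{\mathbf a}$ are constant on orbits. So the regression residual of $H$ is the sum of the $H_A$ with $|A|>k$ or $\tau(A)>\lambda k$. Theorem 2 and the choice of $\lambda$ give
$$\sigma^2\le(C_1+1)\vartheta^{2k}=(C_1+1)N_k^{-2\beta},\qquad\operatorname{Var}H\le C_1n. \tag{23}$$
By (4), $\sqrt{V_\delta}\le L^{-3/2}(\sigma+C\delta)$. Since $\Lambda L^{-3}\le\delta L^{-3/2}$, Theorem 1(d) yields
$$\|E_L^{\rm sel}-E_\infty\|_2\le\sqrt{V_\delta}+\Lambda(1+\sigma/\delta)L^{-3}\le CL^{-3/2}(N_k^{-\beta}+\delta).$$

The stated choice of $k$ has $N_k\le CL^{\alpha/\beta}$. So the hypothesis holds for large $L$ when $3a_0\alpha/\beta+\alpha<3/2$, that is, when $\alpha<\alpha_*$.

Finally, as $\eta\to0$ we have $\vartheta\to0$, while $\lambda=O(\log(1/\vartheta))$. Hence $\beta\to\infty$ and $\alpha_*\to3/2$. ∎

## 6. A polynomial-time sampler

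The sampler adapts the self-balancing walk of Alweiss, Liu and Sawhney [ALS]. Write $N=N_k$. Since $N\le L^{1/18}$, we have $\lambda k\le C\log L$.

Cut $\mathbb T$ into $M=\lfloor L^{1/3}\rfloor$ parallel slabs, each of thickness $\lfloor L/M\rfloor$ or $\lceil L/M\rceil$. For a configuration on slab $j$, define the vector
$$\xi=\sqrt{M/n}\,\Big(\sum_{\mathbf a\in o,\ \operatorname{supp}\mathbf a\subset\text{slab }j}\chi_{\mathbf a}\Big)_{o\in\mathcal O_k}.$$
Under the product law, $\xi$ is centred. For large $L$, its covariance is diagonal with entries in $[1/2,2]$. Each coordinate splits into $O((\log L)^3)$ sums of independent terms bounded by $\sqrt{NM/n}$. Hoeffding's inequality therefore gives
$$\|\xi\|_p\le C\Gamma\sqrt p,\qquad\Gamma:=N(\log L)^2. \tag{24}$$

**Algorithm.** Put $\varepsilon=1/(\Gamma\log L)$ and $T_0=0$. For $j=1,\dots,M$:

1. Draw two independent candidates for slab $j$ from the product law, with vectors $\xi^+$ and $\xi^-$.
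2. Let $\mathbf e=T_{j-1}/|T_{j-1}|$, or $\mathbf e=0$ if $T_{j-1}=0$. Let $\upsilon$ be the point of $[-1,1]$ nearest to $\upsilon_0=\varepsilon\,\mathbf e\cdot(\xi^+-\xi^-)$.
3. Keep the candidate $\pm$ with probability $(1\mp\upsilon)/2$. Call its vector $\xi_j$, and put $T_j=T_{j-1}+\xi_j$.

The kept slabs form $\hat Z$. The cost is $O(nNk)=O(nN\log L)$.

### Proof of Theorem 4

Let $\hat{\mathbb E}$ denote expectation for the algorithm, and $\hat{\mathbb E}_j$ conditional expectation given the first $j-1$ steps. Unmarked expectations and norms refer to the product law.

**One step.** For a function $f$ of slab $j$, with values $f^\pm$ on the two candidates,
$$\hat{\mathbb E}_jf=\mathbb Ef-\tfrac12\mathbb E[\upsilon(f^+-f^-)].$$
Also $\hat{\mathbb E}_jf\le2\mathbb Ef$ when $f\ge0$. By (24), $\|\upsilon_0\|_p\le C\sqrt p/\log L$. Hence $\|\upsilon-\upsilon_0\|_2\le Ce^{-c(\log L)^2}$, and
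$$\hat{\mathbb E}_jf=\mathbb Ef-\varepsilon\operatorname{Cov}(f,\mathbf e\cdot\xi)+O(L^{-10}\|f\|_2). \tag{25}$$

**Decomposition of the energy.** Let $b_o$ be the coefficient of $H$ on the orbit $o$. By (23), $|b|\le C$. For the output configuration,
$$H-\mathbb EH=\sqrt{n/M}\;b\cdot T_M+\sum_jY_j+\sum_jR_j. \tag{26}$$
Here $Y_j$ is the sum of the $H_A$ such that $A$ lies in slab $j$ and satisfies $|A|>k$ or $\tau(A)>\lambda k$. The term $R_j$ is the sum of the $H_A$ such that $A$ meets slab $j$ and an earlier slab, but no later slab. We bound the three parts in turn.

**The selected clusters.** We use an exponential drift argument, as in [H]. Put $\Delta_j=|T_j|-|T_{j-1}|$. Then $|\Delta_j|\le|\xi_j|$, and for $T_{j-1}\neq0$,
$$\Delta_j\le\mathbf e\cdot\xi_j+\frac{|\xi_j|^2}{2|T_{j-1}|}.$$
In that case (25) gives $\hat{\mathbb E}_j[\mathbf e\cdot\xi_j]\le-\varepsilon/3$. Also $\hat{\mathbb E}_j|\xi_j|^2\le4N$. So $\hat{\mathbb E}_j\Delta_j\le-\varepsilon/6$ whenever $|T_{j-1}|\ge12N/\varepsilon$.

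Take $s=c\varepsilon/\Gamma^2$ with $c$ small. If $|T_{j-1}|\ge12N/\varepsilon$, then (24) gives
$$\hat{\mathbb E}_je^{s\Delta_j}\le1-s\varepsilon/6+Cs^2\Gamma^2\le1.$$
Otherwise $\hat{\mathbb E}_je^{s|T_j|}\le C$. It follows that $\hat{\mathbb E}e^{s|T_M|}\le CM$, and so
$$(\hat{\mathbb E}|T_M|^2)^{1/2}\le Cs^{-1}\log L\le CN^3(\log L)^8. \tag{27}$$

**The other clusters inside a slab.** Under the product law, $Y_j$ is centred and uncorrelated with $\xi$. By (25), $|\hat{\mathbb E}_jY_j|\le CL^{-10}\|Y_j\|_2$. Also $\hat{\mathbb E}_jY_j^2\le2\|Y_j\|_2^2$. Split $\sum Y_j$ into a martingale and the sum of the conditional means. With (23), this gives
$$\hat{\mathbb E}\Big(\sum_jY_j\Big)^2\le C\sum_j\|Y_j\|_2^2\le CnN^{-2\beta}. \tag{28}$$

**Clusters that cross slabs.** Let $\mathbb E^<$, $\mathbb E^=$ and $\mathbb E^>$ average over the earlier slabs, slab $j$ and the later slabs. Then
$$R_j=(1-\mathbb E^<)(1-\mathbb E^=)\mathbb E^>H.$$
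Fix any configuration on the earlier slabs. As a function of slab $j$, $R_j$ is then centred under the product law. By (21), changing the charge at a site $x$ of slab $j$ changes $R_j$ by at most
$$\eta^2\sum_{y\notin\text{slab }j}\sup|\partial_x\partial_yH|\le Ce^{-c\,d(x,\ \mathbb T\setminus\text{slab }j)}.$$
The Efron–Stein inequality gives $\mathbb E^=R_j^2\le CL^2$. Therefore
$$\hat{\mathbb E}R_j^2\le CL^2. \tag{29}$$

**Conclusion.** Combining (26)–(29),
$$\big(\hat{\mathbb E}(H-\mathbb EH)^2\big)^{1/2}\le C\sqrt n\,\Big(N^3(\log L)^8M^{-1/2}+N^{-\beta}+ML^{-1/2}\Big).$$
Both $M^{-1/2}$ and $ML^{-1/2}$ are $O(L^{-1/6})$. Dividing by $n$ and using (F2) proves the error bound. With $N\asymp L^{\alpha/\beta}$, it is $O(L^{-3/2-\alpha})$ as soon as $3\alpha/\beta+\alpha<1/6$. This condition also ensures that $N\le L^{1/18}$ for large $L$. ∎
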